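\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SR}{\mathcal{SR}}
\newcommand{\FK}{\mathcal{F}_K}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\spn}{span}

\title[Weyl group invariants by restriction to a chamber]{On Weyl group invariants in the cohomology of toric varieties, by restriction to a chamber}
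\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A50; Secondary 14M25, 20F55, 52B20}
\keywords{Weyl group, toric variety, Stanley--Reisner ring, polytopal algebra, ring of invariants}

\begin{document}

\begin{abstract}
Let $P$ be a simple non-degenerate rational polytope preserved by a Weyl group $W$, and let $W_K$ be a parabolic subgroup. Gong gave an explicit ring isomorphism $H^*(X_{P/W_K};\Q)\cong H^*(X_P;\Q)^{W_K}$, together with an analogue for all finite Coxeter groups. We prove both results at once by showing that the two sides have the same presentation. The relations among the invariants come from a single averaging formula, so neither Poincar\'e duality nor a dimension count is needed. For the algebraic analogue, $P$ does not have to be simple.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a reduced root system spanning an $n$-dimensional Euclidean space $(V,\ip{-,-})$, with simple roots $\alpha_i$ indexed by a set $S$, and with reflection group $W$. A subset $K\subset S$ determines a \textbf{parabolic subgroup} $W_K$, generated by the reflections in the roots $\alpha_k$ with $k\in K$, and a \textbf{chamber}
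\[
C_K:=\{x\in V:\ \ip{x,\alpha_k}\ge0\text{ for all }k\in K\}.
\]
Throughout, $P$ is an $n$-dimensional $W$-stable polytope that is \textbf{non-degenerate}, meaning that the boundary of $C_S$ contains none of its vertices. The basic example is the \textbf{$W$-permutohedron}, the convex hull of a free $W$-orbit. We write $P/W_K$ for the polytope $P\cap C_K$.

If $R$ is crystallographic and $P$ is rational, both polytopes define toric varieties. For permutohedra of classical type, Horiguchi--Masuda--Shareshian--Song \cite{HMSS} identified the rational cohomology of $X_{P/W_K}$ with the $W_K$-invariants in that of $X_P$, and asked about the remaining types. Song \cite{Song} treated rank two, and Gui--Hu--Liu \cite{GHL} treated permutohedra of every type with $K=S$. The general statement is due to Gong.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Gong}}]\label{thm:coho}
Let $R$ be crystallographic, and let $M$ be any lattice between the root lattice and the weight lattice. If $P$ is simple and rational with respect to $M$, then for every $K\subset S$ the formula \eqref{eq:map} defines an isomorphism of graded rings
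\[
H^*(X_{P/W_K};\Q)\cong H^*(X_P;\Q)^{W_K}.
\]
\end{theorem}

\begin{remark}
The spaces $X_P/W_K$ and $X_{P/W_K}$ have also been compared directly. After work of Blume \cite{Blume} in types $A$, $B$ and $C$, Crowley--Gong--Simpson \cite{CGS} proved that they are isomorphic varieties. This implies that the rings in Theorem~\ref{thm:coho} are isomorphic, but it does not identify the map on cohomology, and it requires a lattice.
\end{remark}

Without a lattice, cohomology is replaced by the \textbf{polytopal algebra} $\A(P)$, the quotient of the real Stanley--Reisner ring by the linear forms that the facet normals define; see Definition~\ref{def:algebra}. For simple $P$, the next result is \cite[Theorem 1.4]{Gong}.

\begin{theorem}\label{thm:alg}
Let $R$ be arbitrary, and let $P$ be non-degenerate but not necessarily simple. For every $K\subset S$ the formula \eqref{eq:map} defines an isomorphism of graded rings
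\[
\A(P/W_K)\cong\A(P)^{W_K}.
\]
\end{theorem}

The purpose of this paper is to give one short proof of both theorems. The proof in \cite{Gong}, following \cite{HMSS}, writes down a map on generators, checks that it has invariant image and respects each family of relations, proves surjectivity, and deduces injectivity from Poincar\'e duality. In the absence of a lattice, that last step draws on the Cohen--Macaulay and duality theory of face rings and on a separate study of the top degree. In \cite{GHL}, injectivity is deduced from a dimension count instead.

We go in the opposite direction. Setting to zero the variables of the facets that miss $C_K$ identifies the invariants of the Stanley--Reisner ring of $P$ with a smaller face ring $\D$. The one-line formula \eqref{eq:key} then computes \emph{all} the relations that pass to the invariants. They are exactly the relations left in $\A(P/W_K)$ once the variables of the walls are eliminated. Thus the map is well defined, injective and surjective for a single reason, and its inverse is explicit too. Apart from elementary convexity, we use only the basic properties of a chamber and, to pass to cohomology, the Danilov--Jurkiewicz presentation.

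The isomorphism itself is the one constructed in \cite{HMSS,GHL,Gong}. The facts about faces that we need appear in \cite[\S2]{Gong} and are reproved here. Lemma~\ref{lem:orbits} recasts the orbit-sum computations of those three papers. It is an instance of the principle, due to Garsia--Stanton \cite{GS} and Reiner \cite{Reiner}, that invariants of a face ring are described by a quotient complex. The new step is Lemma~\ref{lem:key}.

Section~\ref{sec:faces} describes the facets and the Stanley--Reisner rings. Section~\ref{sec:algebras} puts cohomology rings and polytopal algebras in a common notation. Section~\ref{sec:iso} proves the two theorems, and Section~\ref{sec:remarks} comments on their hypotheses.

\section{Facets \& Stanley--Reisner rings}\label{sec:faces}

In this section $R$ is arbitrary and $P$ need not be simple. Let $r_k$ be the reflection in $\alpha_k$, and let $H_k$ be its fixed hyperplane. We rely on the following standard facts.

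\begin{theorem}[{\cite[\S1.12]{Hum}}]\label{thm:chamber}
Every $W_K$-orbit in $V$ meets $C_K$ in exactly one point. The stabilizer in $W_K$ of a point $x\in C_K$ is generated by the $r_k$ with $k\in K$ and $\ip{x,\alpha_k}=0$.
\end{theorem}

In particular, no vertex of $P$ lies on any $H_k$. Otherwise its $W$-conjugate in $C_S$ would have a non-trivial stabilizer, and so would lie on the boundary of $C_S$.

Choose outward normals $\ell_F$ to the facets $F$ of $P$ so that $\ell_{s(F)}=s(\ell_F)$ for $s\in W$, and let $\ell_k$ be a negative multiple of $\alpha_k$. Call $F$ \textbf{dominant} if $\ell_F\in C_K$, and let $\FK$ be the set of dominant facets. By Theorem~\ref{thm:chamber}, each $W_K$-orbit of facets has exactly one dominant member. Put
\[
K_F:=\{k\in K:\ \ip{\ell_F,\alpha_k}=0\}.
\]

\begin{lemma}\label{lem:side}
Let $F$ be a facet of $P$, and let $\alpha=\pm\alpha_k$ with $k\in K$. If $\ip{\ell_F,\alpha}>0$, then $\ip{x,\alpha}>0$ for all $x\in F$. Consequently, $F$ is dominant if it meets $C_K$, and $k\in K_F$ if $F$ meets $H_k$.
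\end{lemma}

\begin{proof}
It is enough to consider a vertex $x$ of $F$. Since $r_k(x)\in P$, we have
\[
0\le\ip{x-r_k(x),\ell_F}=\frac{2\ip{x,\alpha}\ip{\alpha,\ell_F}}{\ip{\alpha,\alpha}}.
\]
Hence $\ip{x,\alpha}\ge0$, and the inequality is strict because $x\notin H_k$.
\end{proof}

\begin{proposition}\label{prop:faces}
Put $\overline F:=F\cap C_K$ for $F\in\FK$, and $\overline H_k:=H_k\cap P\cap C_K$ for $k\in K$.
\begin{itemize}
\item[$(1)$] Let $T\subset\FK$ and $L\subset K$. The sets $\overline F$ $(F\in T)$ and $\overline H_k$ $(k\in L)$ have a common point if and only if the facets in $T$ have a common point and $L\subset K_F$ for every $F\in T$.
\item[$(2)$] The sets $\overline F$ and $\overline H_k$ are the distinct facets of $P/W_K$, with outward normals $\ell_F$ and $\ell_k$.
\item[$(3)$] If $P$ is simple, then $P/W_K$ is simple.
\end{itemize}
\end{proposition}

\begin{proof}
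$(1)$. The conditions are necessary by Lemma~\ref{lem:side}. Conversely, assume them, and let $b$ be the barycenter of the face $E=P\cap\bigcap_{F\in T}F$. Take $k\in K$. If $k\in K_F$ for every $F\in T$, then $r_k$ preserves $E$, so $b\in H_k$. Otherwise $\ip{b,\alpha_k}>0$ by Lemma~\ref{lem:side}. Thus $b$ is a common point.

$(2)$. The inequalities of $P$ and of $C_K$ together define $P/W_K$, and the non-dominant facets miss $C_K$. So there are no facets other than those listed. Now take $T=\emptyset$ or $T=\{F\}$ above. The inequalities that are tight at $b$ have normals $\ell_k$ $(k\in K)$ in the first case, and $\ell_F$, $\ell_k$ $(k\in K_F)$ in the second. Each list is linearly independent, so $P/W_K$ has dimension $n$ and each of these inequalities defines a facet. The facets are distinct because no $F$ lies in any $H_k$.

$(3)$. Let $x\in P/W_K$. The $\ell_F$ with $x\in F$ are linearly independent, and so are the $\ell_k$ with $x\in H_k$. The two families are orthogonal by Lemma~\ref{lem:side}, so at most $n$ facets of $P/W_K$ contain $x$.
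\end{proof}

Fix a field $\F$. The \textbf{Stanley--Reisner ring} $\SR(Q)$ of a polytope $Q$ is the polynomial ring over $\F$ in variables $X_F$, one for each facet, modulo the monomials whose facets have no common point. The remaining monomials form a basis. The group $W$ acts on $\SR(P)$ by $s(X_F)=X_{s(F)}$.

\begin{definition}
A non-zero monomial of $\SR(P)$ is \textbf{dominant} if all its facets are dominant. The \textbf{restriction} to $C_K$ is the quotient homomorphism
\[
\rho:\SR(P)\longrightarrow\D:=\SR(P)/(X_F:\ F\notin\FK).
\]
\end{definition}

The dominant monomials form a basis of $\D$, and $\rho$ kills all other monomials. Denote the variables of $\overline F$ and $\overline H_k$ by $X_F$ and $Y_k$. Then Proposition~\ref{prop:faces} says that
\begin{equation}\label{eq:SRquotient}
\SR(P/W_K)=\frac{\D[Y_k:\ k\in K]}{(X_FY_k:\ F\in\FK,\ k\in K\setminus K_F)}.
\end{equation}
For a dominant monomial $m$, let $K_m$ be the set of $k\in K$ that lie in $K_F$ for every $X_F$ dividing $m$.

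\begin{lemma}\label{lem:orbits}
Each $W_K$-orbit of non-zero monomials in $\SR(P)$ contains exactly one dominant monomial $m$, and the stabilizer of $m$ in $W_K$ is $W_{K_m}$. Hence $\rho$ restricts to a ring isomorphism $\SR(P)^{W_K}\to\D$.
\end{lemma}

\begin{proof}
The facets of a non-zero monomial have a common point. An element of $W_K$ that moves this point into $C_K$ makes all of them dominant, by Lemma~\ref{lem:side}.

Suppose that $m$ and $s(m)$ are both dominant, with $s\in W_K$. For each facet $F$ of $m$, both $F$ and $s(F)$ are dominant, so $s(F)=F$. Therefore $s(m)=m$, and $s$ fixes the point $\sum_{X_F\mid m}\ell_F$ of $C_K$. For $k\in K$, this point is orthogonal to $\alpha_k$ exactly when $k\in K_m$. So $s\in W_{K_m}$ by Theorem~\ref{thm:chamber}. Conversely, $W_{K_m}$ fixes $m$.

Finally, the orbit sums of monomials form a basis of $\SR(P)^{W_K}$, and $\rho$ maps this basis bijectively to the basis of dominant monomials.
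\end{proof}

\section{Cohomology rings \& polytopal algebras}\label{sec:algebras}

In this section we fix a field $\F$, an $\F$-subspace $U\subset V$, and the lengths of the normals, in one of two ways.
\begin{itemize}
\item For Theorem~\ref{thm:alg}, take $\F=\R$, $U=V$, and unit normals.
\item For Theorem~\ref{thm:coho}, take $\F=\Q$, $U=M\otimes\Q$, and normals that are primitive in the lattice dual to $M$. This lattice is $W$-stable and contains the coroots, so the $\ell_k$ can be chosen in it, and $P/W_K$ is rational.
\end{itemize}
In either case $U$ is $W$-stable and spans $V$, and its inner products with the normals lie in $\F$.

\begin{definition}\label{def:algebra}
For $Q=P$ or $Q=P/W_K$, and for $u\in U$, put
\[
\theta_Q(u):=\sum_{F}\ip{u,\ell_F}X_F\in\SR(Q),
\]
the sum being over the facets of $Q$. Let $J_Q$ be the ideal generated by these linear forms, and set $\A_\F(Q):=\SR(Q)/J_Q$. The \textbf{polytopal algebra} of \cite[Definition 5.1]{Gong} is $\A(Q):=\A_\R(Q)$.
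\end{definition}

We have $s(\theta_P(u))=\theta_P(s(u))$ for $s\in W$, so $W$ acts on $\A_\F(P)$.

\begin{theorem}[Danilov--Jurkiewicz; {\cite[Theorem 10.8 and Remark 10.9]{Dan}}]\label{thm:DJ}
If $Q$ is simple and rational with respect to $M$, then sending $X_F$ to the class of the toric divisor of $F$ gives a degree-doubling ring isomorphism $\A_\Q(Q)\cong H^*(X_Q;\Q)$.
\end{theorem}

For $Q=P$ this isomorphism is $W$-equivariant, since $W$ permutes the toric divisors as it permutes the facets.

As the $\ell_k$ are linearly independent, we can choose $\omega_k\in U$ with $\ip{\omega_k,\ell_j}=-\delta_{kj}$ for $j,k\in K$. A vector is fixed by $r_k$ exactly when it is orthogonal to $\ell_k$. Hence
\begin{equation}\label{eq:fixed}
U^{W_L}=U^{W_K}\oplus\spn_\F\{\omega_k:\ k\in K\setminus L\}\qquad\text{for every }L\subset K.
\end{equation}

\section{Construction of the isomorphism}\label{sec:iso}

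In this section we identify both $\A_\F(P/W_K)$ and $\A_\F(P)^{W_K}$ with one quotient of $\D$. Put
\[
\eta(u):=\rho(\theta_P(u))=\sum_{F\in\FK}\ip{u,\ell_F}X_F,
\]
and let $\mathfrak a$ be the ideal of $\D$ generated by
\begin{equation}\label{eq:ideal}
\eta(u)\quad(u\in U^{W_K})\qquad\text{and}\qquad X_F\,\eta(\omega_k)\quad(F\in\FK,\ k\in K\setminus K_F).
\end{equation}

\begin{lemma}\label{lem:eliminate}
The assignment $X_F\mapsto X_F$, $Y_k\mapsto\eta(\omega_k)$ defines an isomorphism $\A_\F(P/W_K)\cong\D/\mathfrak a$.
\end{lemma}

\begin{proof}
We have $\theta_{P/W_K}(u)=\eta(u)+\sum_{k\in K}\ip{u,\ell_k}Y_k$. By \eqref{eq:fixed} with $L=\emptyset$, the ideal $J_{P/W_K}$ is generated by the $\eta(u)$ with $u\in U^{W_K}$ and the $\eta(\omega_k)-Y_k$ with $k\in K$. Use the latter to eliminate the $Y_k$ from \eqref{eq:SRquotient}.
\end{proof}

\begin{lemma}\label{lem:key}
The isomorphism $\rho:\SR(P)^{W_K}\to\D$ maps $J_P^{W_K}$ onto $\mathfrak a$.
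\end{lemma}

\begin{proof}
Since $\F$ has characteristic zero, $J_P^{W_K}$ is spanned by the sums $\sum_{s\in W_K}s(\theta_P(u)\,m)$, where $u\in U$ and $m$ is a non-zero monomial. Such a sum does not change when the pair $(u,m)$ is replaced by a $W_K$-conjugate, so we may take $m$ dominant. By Lemma~\ref{lem:orbits}, $\rho(s(m))$ equals $m$ for $s\in W_{K_m}$ and vanishes otherwise. Therefore
\begin{equation}\label{eq:key}
\rho\Bigl(\sum_{s\in W_K}s\bigl(\theta_P(u)\,m\bigr)\Bigr)=\sum_{s\in W_K}\eta(s(u))\,\rho(s(m))=\eta\Bigl(\sum_{s\in W_{K_m}}s(u)\Bigr)\,m.
\end{equation}
As $u$ runs through $U$, the vector $\sum_{s\in W_{K_m}}s(u)$ runs through $U^{W_{K_m}}$. By \eqref{eq:fixed}, the image of $J_P^{W_K}$ is thus spanned by the elements
\[
\eta(u)\,m\quad(u\in U^{W_K})\qquad\text{and}\qquad\eta(\omega_k)\,m\quad(k\in K\setminus K_m),
\]
with $m$ dominant. The condition $k\notin K_m$ means that $m$ is divisible by some $X_F$ with $k\notin K_F$. So these elements span the same space as the monomial multiples of the generators \eqref{eq:ideal}, and that space is $\mathfrak a$.
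\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{thm:coho} and \ref{thm:alg}}]
Taking invariants of a finite group is exact in characteristic zero. Lemmas~\ref{lem:eliminate} and~\ref{lem:key} therefore give isomorphisms of graded rings
\[
\A_\F(P/W_K)\ \cong\ \D/\mathfrak a\ \cong\ \SR(P)^{W_K}/J_P^{W_K}\ =\ \A_\F(P)^{W_K}.
\]
Let $W_F$ be the stabilizer of $F$ in $W_K$. The inverse of $\rho$ takes $X_F$ to its orbit sum, so the composite $\phi$ is given by
\begin{equation}\label{eq:map}
\phi(X_F)=\sum_{s\in W_K/W_F}X_{s(F)},\qquad
\phi(Y_k)=\sum_{F\in\FK}\ \sum_{s\in W_K/W_F}\ip{\omega_k,\ell_F-s(\ell_F)}X_{s(F)}.
\end{equation}
For the second formula we subtracted $\theta_P(\omega_k)$, which is zero in $\A_\F(P)$, from $\sum_{F\in\FK}\ip{\omega_k,\ell_F}\phi(X_F)$.

The case $\F=\R$ is Theorem~\ref{thm:alg}. The case $\F=\Q$ is Theorem~\ref{thm:coho}, by Proposition~\ref{prop:faces}(3) and Theorem~\ref{thm:DJ}.
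\end{proof}

\begin{remark}
If $s(\ell_F)-\ell_F=\sum_{j\in K}C_{F,s,j}\,\ell_j$, then $\ip{\omega_k,\ell_F-s(\ell_F)}=C_{F,s,k}$. Also, by Lemma~\ref{lem:side} and the proof of Proposition~\ref{prop:faces}(1), the dominant facets are those with barycenter in $C_K$. So \eqref{eq:map} is exactly the map of \cite[(4.3) and (5.2)]{Gong}. To invert it, choose an invariant representative in $\SR(P)$ and set the non-dominant variables to zero.

Changing $M$ leaves $U$ unchanged and multiplies the normals by positive rationals that are constant on orbits. Rescaling the variables accordingly identifies the algebras for the two lattices. This identification commutes with $\phi$, as one checks on the generators $X_F$. In this sense $\phi$ is independent of $M$.
\end{remark}

\begin{example}
Let $P$ be a permutohedron of type $A_2$, let $K=S$, and let $M$ be the root lattice. The hexagon $P$ has two dominant edges $F_1,F_2$, which meet and satisfy $\ip{\alpha_i,\ell_{F_j}}=\delta_{ij}$. Writing $X_i=X_{F_i}$, we have $\D=\Q[X_1,X_2]$ and $\eta(\alpha_i)=X_i$. For $m=X_1$ and $u=\alpha_1$, the right side of \eqref{eq:key} is $\eta(\alpha_1+r_2(\alpha_1))X_1=(2X_1+X_2)X_1$. This is $3X_1\eta(\omega_1)$, the relation $X_1Y_1=0$ of the quadrilateral $P/W$. Both rings in Theorem~\ref{thm:coho} are
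\[
\Q[X_1,X_2]\big/\bigl(X_1(2X_1+X_2),\ X_2(X_1+2X_2)\bigr).
\]
For a permutohedron of any type with $K=S$, the generators \eqref{eq:ideal} are $n$ quadrics of this kind. Such presentations go back to Klyachko \cite{Kly}; see also \cite{GHL}.
\end{example}

\section{Further remarks}\label{sec:remarks}

In this section we record where the two hypotheses on $P$ enter.

\subsection{On simplicity}
Simplicity was used only to apply Theorem~\ref{thm:DJ}. If $P$ is not simple, then $\SR(P)$ has Krull dimension greater than $n$, and $\A(P)$ is infinite-dimensional. Poincar\'e duality is then unavailable, but Theorem~\ref{thm:alg} still holds.

\subsection{On non-degeneracy}
Non-degeneracy gives the strict inequality in Lemma~\ref{lem:side}, and Lemma~\ref{lem:orbits} can fail without it. For an equilateral triangle with its full symmetry group, only one edge is dominant, so the product of the variables of two distinct edges has no dominant conjugate. Our argument therefore does not cover the degenerate polygons of \cite[Theorem 6.1]{Gong}, nor does it settle \cite[Question 1]{Gong} on degenerate polytopes in general. For simple degenerate polytopes, Gui \cite[Theorem 1.2]{Gui} has shown that the two algebras have the same Hilbert series.

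\end{document}
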